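# Quantum gravity, Yang-Mills fields, and the cosmological constant on an arbitrary background

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the complete one-loop pole of the Vilkovisky-DeWitt effective action for Einstein-Yang-Mills theory with a cosmological constant. The background metric and gauge field are arbitrary and off shell, the gauge group is any compact group, and the weight of the gauge field in the field space metric is left free. In the flat Einstein-Maxwell limit we confirm the charge renormalization found by Toms, but correct his Lee-Wick and four-photon coefficients. The curvature terms close the renormalization group equations for Newton's constant, the cosmological constant and the charge. For Vilkovisky's choice of metric these equations have no interacting fixed point, and the Landau pole of QED persists. We also obtain the three renormalization group functions for a two-parameter family of field space metrics. The gravitational term in the running charge has the opposite sign for every positive definite member of the family.

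## I. Introduction

Einstein gravity coupled to Maxwell or Yang-Mills fields is not renormalizable at one loop [1,2], but it is a predictive effective field theory below the Planck scale [3]. Robinson and Wilczek [4] proposed that gravitons change the running of gauge couplings in this regime. Pietrykowski [5] found their result to depend on the gauge condition, and a diagrammatic calculation found no effect [6].

The effective action of Vilkovisky [7] and DeWitt [8] is independent of the gauge condition off shell. Toms used it to show that a cosmological constant $\Lambda$ produces a logarithmic running of the charge [9,10]. In [10] he gave all the poles of Einstein-Maxwell theory on flat spacetime and suggested that the running could lead to an ultraviolet fixed point. He left open both the extension to a general metric and the running of $G$ and $\Lambda$.

Later Vilkovisky-DeWitt studies of gauge fields concentrated on quadratic divergences [11–13], and Tang and Wu [13] reproduced the logarithmic term. Nielsen [14] analysed the Ward identities and the gauge dependence on curved backgrounds. The physical meaning of gravitational running was questioned in [15]. The complete Vilkovisky-DeWitt pole is known for pure gravity [16–18], as is the resulting flow of $G$ and $\Lambda$ [19,20]. For Einstein-Maxwell theory with $\Lambda\neq0$ the pole is known on shell [21]. To our knowledge the off-shell pole with gauge fields on a general background has not been obtained.

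We obtain it here; the result is Eq. (7.1). It contains the pure gravity and on-shell results as special cases, and it shows that three of the four coefficients in [10] need correction. It also supplies what is needed to decide whether the suggested fixed point exists. The method is that of Barvinsky and Vilkovisky [16], reviewed in Sec. II. Sections III–VI contain the calculation, and Sec. VII gives the result and its consequences.

## II. The gauge independent effective action

### A. Reduction to minimal operators

Let $\mathsf G$ be the metric on the space of fields, and let $K$ be the generator of gauge transformations, whose components are Killing vectors of $\mathsf G$. Let $H_{ij}=S_{,ij}-\Gamma^k_{ij}S_{,k}$, where $\Gamma^k_{ij}$ is the Christoffel connection of $\mathsf G$. The one-loop part of the Vilkovisky-DeWitt action is given by the Landau-DeWitt gauge expression [7,10,17]

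$$
e^{-\Gamma}=\det N\int[d\eta]\,\delta[\chi\eta]\,e^{-\frac12\eta H\eta},\qquad \chi=K^T\mathsf G,\qquad N=\chi K. \tag{2.1}
$$

We use a Riemannian metric and dimensional regularization, so ultralocal determinants may be dropped.

Choose an ultralocal form $Z$ on the gauge parameters and put $\Delta=H+\chi^TZ^{-1}\chi$. The $\delta$-function allows us to replace $H$ by $\Delta$ in (2.1). The integral is then $[\det\Delta\,\det(\chi\Delta^{-1}\chi^T)]^{-1/2}$.

With $V=HK$ and $W=K^THK$ we have $\Delta^{-1}\chi^T=(K-\Delta^{-1}V)N^{-1}Z$. Using this identity and its transpose gives

$$
\Gamma=\tfrac12\ln\det\Delta-\ln\det N+\tfrac12{\rm Tr}\ln(1-U_1+U_2), \tag{2.2}
$$

$$
U_1=N^{-1}WN^{-1}Z,\qquad U_2=N^{-1}V^T\Delta^{-1}VN^{-1}Z .
$$

Let $\varepsilon^i=\mathsf G^{ij}S_{,j}$, and let $\delta$ denote variation along $\varepsilon$ at fixed gauge parameters. Both $S$ and $\mathsf G$ are gauge invariant, so $\varepsilon$ commutes with $K$. Hence

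$$
V=\mathsf G\,\nabla_\varepsilon K,\qquad W=\tfrac12\delta N. \tag{2.3}
$$

In our theory $V$ is a first-order operator and $N$ and $\Delta$ are second-order. Thus $U_1=O(q^{-2})$ and $U_2=O(q^{-4})$ at large loop momentum $q$. The only divergent traces in the last term of (2.2) are ${\rm Tr}\,U_1$, ${\rm Tr}\,U_2$ and ${\rm Tr}\,U_1^2$.

### B. Pole parts

In $n$ dimensions the integral $\int d^nq\,(2\pi)^{-n}q^{-4}$ has the ultraviolet pole $L=-1/[8\pi^2(n-4)]$. We write

$$
\Gamma_{\rm pole}=\frac1{16\pi^2(n-4)}\int\!\sqrt g\,B,\qquad B=B_\Delta-2B_N+B_U, \tag{2.4}
$$

where $L\int\!\sqrt g\,B_U$ is the pole of ${\rm Tr}\,U_1-{\rm Tr}\,U_2+\frac12{\rm Tr}\,U_1^2$. The poles are simple, so the algebra can be done at $n=4$. We drop total derivatives but keep the Euler density $\mathcal G$.

For an operator $O=-\mathcal D^2+\mathsf U$ with $\Omega_{\mu\nu}=[\mathcal D_\mu,\mathcal D_\nu]$, the standard heat kernel results [16,22] are

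$$
B_O={\rm tr}\left[\mathcal K+\tfrac12\left(\mathsf U-\tfrac16R\right)^2+\tfrac1{12}\Omega_{\mu\nu}\Omega^{\mu\nu}\right],\qquad
O^{-1}(x,x)\big|_{\rm pole}=L\left(\tfrac16R-\mathsf U\right), \tag{2.5}
$$

with $\mathcal K=\frac1{180}(|{\rm Riem}|^2-|{\rm Ric}|^2)$.

Both of our operators act on a pair of fields $\eta=(\eta_1,\eta_2)$. Their quadratic forms are of the type

$$
|D\eta|^2+4\theta_\rho\eta_1\cdot D^\rho\eta_2+2\eta_2\cdot\mathsf m_0\eta_1+\eta_1\mathsf M_1\eta_1+\eta_2\mathsf M_2\eta_2 .
$$

Completing the square gives $\mathcal D=D+\omega$, with

$$
\omega_\rho=\begin{pmatrix}0&-\theta_\rho^\dagger\\ \theta_\rho&0\end{pmatrix},\qquad
\mathsf U=\begin{pmatrix}\mathsf M_1-\theta^\dagger\theta&\mathsf m^\dagger\\ \mathsf m&\mathsf M_2-\theta\theta^\dagger\end{pmatrix},\qquad
\mathsf m=\mathsf m_0-D^\rho\theta_\rho. \tag{2.6}
$$

Here $\theta^\dagger\theta=\theta^\dagger_\rho\theta^\rho$, and adjoints are taken with the metric of the kinetic term.

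## III. Einstein-Yang-Mills theory

The action is

$$
S=\int\!\sqrt g\left[-\frac2{\kappa^2}(R-2\Lambda)+\frac14F^a_{\mu\nu}F^{a\mu\nu}\right],\qquad\kappa^2=32\pi G, \tag{3.1}
$$

for a compact gauge group of dimension $r$, with the curvature conventions of [10]. Rank two tensors are treated as matrices. A dot denotes full contraction, and $|T|^2=T\cdot T$.

We write $C$ for the Weyl tensor, $\hat R$ for the traceless Ricci tensor, and $\mathcal F_{\mu\nu}=e\,{\rm ad}F_{\mu\nu}$. Then $|\mathcal F|^2=e^2C_AF^2$, summed over the simple factors of the group.

Put $f^a=\frac12\kappa F^a$ and decompose

$$
\Phi^{ab}=-f^af^b=t^{ab}+\tfrac14p^{ab}g+s^{ab}, \tag{3.2}
$$

where $t^{ab}$ is symmetric and traceless and $s^{ab}$ is antisymmetric. Let $t=t^{aa}$, $p=p^{aa}=\frac14\kappa^2F^2$ and $p_2=p^{ab}p^{ab}$. The tensor $t$ is $8\pi G$ times the stress tensor. The Weyl part of $f^a_{\mu\nu}f^a_{\rho\sigma}$ is called $w$.

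The field equations are the vanishing of

$$
X=\hat R-t,\qquad y=R-4\Lambda,\qquad J^a_\mu=D^\nu f^a_{\mu\nu}. \tag{3.3}
$$

None of them will be imposed.

The fluctuations are $g\to g+\kappa h$ and $A\to A+a$. We write $h=k+\frac12\phi g$ with $k$ traceless, and $\bar h=k-\frac12\phi g$. The first variation of the action is

$$
\frac2\kappa\int\!\sqrt g\left[(X-\tfrac14yg)\cdot h+J\cdot a\right]. \tag{3.4}
$$

For the field space metric we take

$$
ds^2=\int\!\sqrt g\left(|k|^2-\gamma\phi^2+c|a|^2\right). \tag{3.5}
$$

Vilkovisky's prescription reads the metric from the kinetic term and gives $\gamma=c=1$. This is the choice made in [10]. We keep $c>0$ arbitrary and put $d=c-1$. We set $\gamma=1$ until Sec. VII B.

The geodesic equations of (3.5) are

$$
\kappa^{-2}\ddot g=k^2-\tfrac14|k|^2g-\tfrac12c\,a^a\otimes a^a,\qquad \kappa^{-1}\ddot A=\bar h\,a. \tag{3.6}
$$

Contracting them with (3.4) shows that the connection adds the following terms to the integrand of $\eta H\eta$:

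$$
2X\cdot k^2-c\,aXa+\tfrac14cy|a|^2+2J\bar ha. \tag{3.7}
$$

A diffeomorphism with parameter $\kappa\xi$ and a gauge transformation with parameter $\epsilon_0$ together give

$$
h_{\mu\nu}=2\nabla_{(\mu}\xi_{\nu)},\qquad a_\mu=2\xi^\nu f_{\nu\mu}+D_\mu\epsilon,\qquad \epsilon=\epsilon_0+\kappa\,\xi\cdot A. \tag{3.8}
$$

We use the normalized parameters $u=\sqrt2\,\xi$ and $\sigma=\sqrt c\,\epsilon$. Then $\chi\eta=-(\sqrt2\,\chi_\nu,\ \sqrt c\,D\cdot a)$, with

$$
\chi_\nu=\nabla^\mu\bar h_{\mu\nu}-c\,f^a_{\nu\mu}a^{a\mu}. \tag{3.9}
$$

The choice $Z=\int\!\sqrt g\,(|u|^2+c|\sigma|^2)$ adds $2\chi_\nu\chi^\nu+|D\cdot a|^2$ to $H$. This makes $\Delta$ minimal for every $c$.

## IV. Gravity and gauge field contribution

### A. Expansion of the action

Write $C[k]=C_{\mu\nu\rho\sigma}k^{\mu\rho}k^{\nu\sigma}$, and similarly for $w$. The integrand of the second variation of the gravitational action is

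$$
|\nabla k|^2-|\nabla\phi|^2-2|\nabla\cdot\bar h|^2-2C[k]+(\tfrac23R-2\Lambda)|k|^2+2\Lambda\phi^2. \tag{4.1}
$$

That of the gauge field action is

$$
\begin{aligned}
&|Da|^2-|D\cdot a|^2+a({\rm Ric}-2\mathcal F)a-4k^{\mu\nu}f_\mu{}^\lambda(D_\nu a_\lambda-D_\lambda a_\nu)\\
&\qquad+2w[k]+2t\cdot k^2+\tfrac13p|k|^2+2\phi\,t\cdot k .
\end{aligned}\tag{4.2}
$$

Here we used $f_{\mu\nu}f_{\rho\sigma}k^{\mu\rho}k^{\nu\sigma}=w[k]-t\cdot k^2-\frac1{12}p|k|^2$.

Now add (3.7) and the gauge-fixing term, and integrate the mixed term of the latter by parts. The result has the form of Sec. II B with $\eta_1=h$, $\eta_2=a$, and

$$
(\theta_\rho h)_\lambda=\left(d\,kf-fk-\tfrac12c\phi f\right)_{\rho\lambda},\qquad
(\mathsf m_0h)_\lambda=2c\,\bar h^{\mu\nu}D_\mu f_{\nu\lambda}+(\bar hJ)_\lambda . \tag{4.3}
$$

It follows that

$$
(\mathsf mh)_\lambda=(c+1)k^{\mu\nu}D_\mu f_{\nu\lambda}+\tfrac12d\,\phi J_\lambda, \tag{4.4}
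$$

$$
|\theta h|^2=-2d\,w[k]+c^2t\cdot k^2+\tfrac1{12}(3c^2-4c+4)p|k|^2-c(c-2)\phi\,t\cdot k+\tfrac14c^2p\phi^2, \tag{4.5}
$$

$$
(\theta\theta^\dagger)^{ab}=(2d^2+d)t^{ab}+\tfrac14(2d^2+d+2)p^{ab}+(2d^2+d-1)s^{ab}. \tag{4.6}
$$

The gauge-fixing term also contributes $2c^2\Phi$ to $\mathsf M_2$. The diagonal blocks of the potential are therefore

$$
\begin{aligned}
h(\mathsf U_{hh}-\tfrac16R)h={}&-2(C-cw)[k]+(2\hat R-c^2t)\cdot k^2+\left[\tfrac12y+\tfrac1{12}c(4-3c)p\right]|k|^2\\
&+(d^2+1)\phi\,t\cdot k+\left(2\Lambda+\tfrac16R-\tfrac14c^2p\right)\phi^2,
\end{aligned}\tag{4.7}
$$

$$
(\mathsf U_{aa}-\tfrac16R)^{ab}=\delta^{ab}\left[\hat R-cX+\tfrac1{12}(R+3cy)\right]-2\mathcal F^{ab}+(3c-1)t^{ab}+\tfrac34d\,p^{ab}+3c\,s^{ab}. \tag{4.8}
$$

We split $B_\Delta=B_{\Delta0}+B_{\Delta2}+B_{\Delta4}$ according to the explicit powers of $f$, treating $X$ and $\mathcal F$ as separate symbols. The trace identities are collected in the Appendix.

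### B. Evaluation of $B_{\Delta0}$ and $B_{\Delta2}$

The curvature of $D$ contributes $-(6+r)|{\rm Riem}|^2-4|\mathcal F|^2$ to ${\rm tr}\,\Omega^2$. From (2.5), (4.7), (4.8) and (A1),

$$
\begin{aligned}
B_{\Delta0}={}&(10+4r)\mathcal K-\tfrac1{12}(6+r)|{\rm Riem}|^2+\tfrac32|C|^2+2|\hat R|^2+\tfrac98y^2+\tfrac12(2\Lambda+\tfrac16R)^2\\
&+\tfrac12r|\hat R-cX|^2+\tfrac1{72}r(R+3cy)^2+\tfrac53|\mathcal F|^2 .
\end{aligned}\tag{4.9}
$$

There are three contributions at second order. The diagonal blocks of $\mathsf U$ give

$$
\begin{aligned}
&-3c\,C\cdot w-6c\,\mathcal F\cdot s+(3c-1-2c^2)\hat R\cdot t-c(3c-1)X\cdot t\\
&\qquad+\left[\tfrac38c(4-3c)y-\tfrac14c^2(2\Lambda+\tfrac16R)+\tfrac14d(R+3cy)\right]p .
\end{aligned}\tag{4.10}
$$

The off-diagonal blocks give

$$
{\rm tr}\,\mathsf m\mathsf m^\dagger=\tfrac34(c+1)^2|Df|^2-\tfrac12(c^2+1)|J|^2. \tag{4.11}
$$

By (A4) and (A6), the term $\frac1{12}{\rm tr}\,\Omega^2$ gives

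$$
-\tfrac34d^2|Df|^2+(\tfrac12c^2-\tfrac43c+\tfrac16)|J|^2+\tfrac13(c+1)\hat R\cdot t+\tfrac1{12}(2c^2-3c+3)Rp. \tag{4.12}
$$

The total coefficient of $|Df|^2$ is $3c$. When this term is eliminated with (A2), both $C\cdot w$ and $\mathcal F\cdot s$ cancel. We are left with

$$
B_{\Delta2}=\tfrac13(14c-1)|J|^2-(2c^2-\tfrac{10}3c+\tfrac23)\hat R\cdot t-c(3c-1)X\cdot t+\left[\tfrac14c(3-c)y-cR\right]p. \tag{4.13}
$$

### C. Evaluation of $B_{\Delta4}$

Five quartic traces are needed. They are listed in Table I. The first four are the squares of (4.7), (4.8), (4.5) and (4.6), evaluated with (A1) and (A3). The fifth is derived in the Appendix.

**Table I.** Coefficients of the four quartic invariants, with $d=c-1$.

| | $p^2$ | $p_2$ | $\lvert s\rvert^2$ | $\lvert t\rvert^2$ |
|---|---|---|---|---|
| $T_1=\frac12{\rm tr}\,\mathsf U_{hh}^2$ | $\frac1{16}(5d^4+8d^3+2d^2+1)$ | $(d+1)^2$ | $-2(d+1)^2$ | $\frac14(d^4+8d^3+2d^2-8d-7)$ |
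| $T_2=\frac12{\rm tr}\,\mathsf U_{aa}^2$ | $\frac18(3d+2)^2$ | $-\frac12(3d+1)$ | $\frac12(6d+5)$ | $\frac12(3d+2)^2$ |
| $T_3={\rm tr}(\theta^\dagger\theta)^2$ | $\frac18(5d^4+8d^3+14d^2+8d+5)$ | $2d^2$ | $-4d^2$ | $\frac12(d^4+8d^3+6d^2+8d+1)$ |
| $T_4={\rm tr}(\theta\theta^\dagger)^2$ | $\frac14d^2(2d+1)^2$ | $2d^2+d+1$ | $1-2d-4d^2$ | $d^2(2d+1)^2$ |
| $T_5=\lvert2\theta_{[\rho}\theta^\dagger_{\sigma]}\rvert^2$ | $\frac12(3d^4+6d^3+11d^2+6d+1)$ | $5d^2+1$ | $4-10d^2$ | $-2(d^4-6d^3-3d^2-6d+1)$ |

By (A7), $B_{\Delta4}=T_1+T_2+\frac16(T_3-T_4-T_5)$. The third and fourth powers of $c$ cancel, leaving

$$
B_{\Delta4}=(\tfrac{13}3c^2-6c+\tfrac73)|t|^2+c^2\left(\tfrac7{12}p^2+\tfrac16p_2-\tfrac13|s|^2\right). \tag{4.14}
$$

## V. Ghost contribution

The ghost operator is obtained by evaluating (3.5) on the variation (3.8). Its quadratic form is

$$
|\nabla u|^2-u\,{\rm Ric}\,u+\left|D_\mu\sigma+\sqrt{2c}\,u^\nu f_{\nu\mu}\right|^2. \tag{5.1}
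$$

In (2.6) we now have $\theta_\rho u=\sqrt{c/2}\,u^\nu f_{\nu\rho}$, and

$$
\mathsf U_{uu}=-{\rm Ric}+\tfrac32c\,(t+\tfrac14pg),\qquad\mathsf U_{\sigma\sigma}^{ab}=-\tfrac12c\,p^{ab},\qquad\mathsf m=-\sqrt{c/2}\,J. \tag{5.2}
$$

Since $\theta_\rho\theta_\sigma^\dagger=\frac12c\,\Phi_{\rho\sigma}$, Eqs. (A4) and (A7) give

$$
{\rm tr}\,\Omega^2=-|{\rm Riem}|^2-|\mathcal F|^2+c\left(2\hat R\cdot t+\tfrac12Rp-2|J|^2\right)+\tfrac12c^2\left(|t|^2+\tfrac14p^2-p_2-4|s|^2\right).
$$

Substitution in (2.5) results in

$$
\begin{aligned}
B_N={}&(4+r)\mathcal K-\tfrac1{12}\left(|{\rm Riem}|^2+|\mathcal F|^2\right)+\tfrac12|\hat R|^2+\tfrac1{72}(25+r)R^2\\
&+c\left(\tfrac13|J|^2-\tfrac43\hat R\cdot t-\tfrac12Rp\right)+c^2\left(\tfrac76|t|^2+\tfrac7{24}p^2+\tfrac1{12}p_2-\tfrac16|s|^2\right).
\end{aligned}\tag{5.3}
$$

This is where we differ from [10], so we check the flat Abelian case by a second method. Integrating out $\sigma$ gives

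$$
\ln\det N={\rm Tr}\ln\left[1+2c(-\Box)^{-1}fP_Tf^T\right],
$$

where $P_T$ is the transverse projector. The first-order term involves the integral of $q_\mu q_\nu/[q^2(q-P)^2]$, whose pole is $L(\frac13P_\mu P_\nu-\frac1{12}P^2\delta_{\mu\nu})$. In the second-order term $f$ may be taken constant, and only an angular average is needed. We find

$$
-\ln\det N\big|_{\rm pole}=L\int\left[\tfrac13c|J|^2+c^2\left(\tfrac76{\rm tr}f^4+\tfrac1{12}p^2\right)\right], \tag{5.4}
$$

in agreement with (5.3).

## VI. Contribution of the nonlocal terms

### A. Evaluation of ${\rm Tr}\,U_1$

By (2.3),

$$
{\rm Tr}\,U_1=\tfrac12{\rm Tr}(N^{-1}\delta Z)-\tfrac12\delta\,{\rm Tr}(N^{-1}Z). \tag{6.1}
$$

We therefore need only the coincidence limit in (2.5).

From (3.4) and (3.5), the variation along $\varepsilon$ is $\delta g=2X+\frac12yg$ and $\delta A=2J/(c\kappa)$. The parameters held fixed are $\xi^\mu$ and $\epsilon_0$, so (3.8) gives $\delta\sigma=\sqrt{2/c}\,u\cdot J$. Thus

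$$
\delta Z=\int\!\sqrt g\left[y(|u|^2+c|\sigma|^2)+2u(X+\tfrac14y)u+2\sqrt{2c}\,\sigma\,u\cdot J\right].
$$

Using (5.2), the poles of ${\rm Tr}(N^{-1}Z)$ and ${\rm Tr}(N^{-1}\delta Z)$ are $L\int\!\sqrt g\,z$ and $L\int\!\sqrt g\,\tilde z$, where

$$
z=\tfrac16(10+cr)R+\tfrac12c(c-3)p,
$$

$$
\tilde z=yz+(2\hat R-3ct)\cdot X+y(\tfrac56R-\tfrac34cp)+2c|J|^2 .
$$

We also have

$$
\delta\!\int\!\sqrt g\,R=\int\!\sqrt g\,(\tfrac12Ry-2\hat R\cdot X),\qquad
\delta\!\int\!\sqrt g\,p=4\int\!\sqrt g\,(|J|^2/c-X\cdot t).
$$

The pole of (6.1) is therefore

$$
{\rm Tr}\,U_1=L\!\int\!\sqrt g\left[\tfrac16(16+cr)\hat R\cdot X+\tfrac1{24}(20+cr)Ry+c(c-\tfrac92)(X\cdot t+\tfrac14yp)+3|J|^2\right]. \tag{6.2}
$$

### B. Evaluation of ${\rm Tr}\,U_1^2$ and ${\rm Tr}\,U_2$

These traces are only logarithmically divergent, so their leading symbols are sufficient. Let $M_{\mu\nu}=\partial_\mu\xi_\nu$ and $\varpi=M-M^T$.

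The ordinary derivative $\delta K$ has components $2\mathcal L_\xi(X+\frac14yg)$ and $2\mathcal L_\xi J/c$, plus a term with no derivative of the parameters. Adding the Christoffel term read from (3.6), the first-order part of $\nabla_\varepsilon K=(v_h,v_a)$ is

$$
\begin{aligned}
v_h&=[\varpi,X]+X\,{\rm tr}M+g\,X\cdot M+\tfrac12y(M+M^T)+J_{(\mu}\partial_{\nu)}\epsilon,\\
c\,v_a&=\varpi J+J\,{\rm tr}M-c(X-\tfrac14y)\partial\epsilon .
\end{aligned}\tag{6.3}
$$

Let $\hat q$ be the unit vector along $q$, and put $X_q=\hat qX\hat q$. The leading symbol of $W/q^2$ is

$$
uXu+(\tfrac12y-X_q)|u|^2+(\tfrac14y-X_q)|\sigma|^2+\sqrt{2/c}\,\sigma\,u\cdot J .
$$

The angular average of $X_q^2$ is $|X|^2/12$, so

$$
{\rm Tr}\,U_1^2=L\!\int\!\sqrt g\left[(\tfrac43+\tfrac1{12}c^2r)|X|^2+(1+\tfrac1{16}c^2r)y^2+|J|^2\right]. \tag{6.4}
$$

For ${\rm Tr}\,U_2$ we average $|v_h|^2-\frac12({\rm tr}\,v_h)^2+c^2|v_a|^2$ over $\hat q$ and sum over the parameters with weight $Z$. The $u$ directions give $2|X|^2+y^2+\frac54|J|^2$. The $\sigma$ directions give $\frac12|J|^2+c^2r(\frac14|X|^2+\frac1{16}y^2)$. Combining these with (6.2) and (6.4),

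$$
\begin{aligned}
B_U={}&\tfrac16(16+cr)\hat R\cdot X+\tfrac1{24}(20+cr)Ry+c(c-\tfrac92)(X\cdot t+\tfrac14yp)\\
&-(\tfrac43+\tfrac5{24}c^2r)|X|^2-(\tfrac12+\tfrac1{32}c^2r)y^2+\tfrac74|J|^2 .
\end{aligned}\tag{6.5}
$$

## VII. Complete pole part of the effective action

### A. The result and its limits

We add (4.9), (4.13), (4.14), (5.3) and (6.5) as in (2.4). The curvature terms are reduced with

$$
|{\rm Riem}|^2=|C|^2+2|\hat R|^2+\tfrac16R^2,\qquad |C|^2=\mathcal G+2|\hat R|^2-\tfrac16R^2 .
$$

Finally we substitute the definitions $\hat R=X+t$ and $R=y+4\Lambda$. The complete one-loop pole on an arbitrary background is then (2.4) with

$$
\boxed{\begin{aligned}
B={}&\frac{212-13r}{180}\,\mathcal G+\frac{131+6r}{30}|t|^2-\frac{174+4r}{15}\Lambda^2+\frac{11}6e^2C_AF^2\\
&+\left[\frac{121}{30}+r\left(\frac15-\frac{5c}6+\frac{7c^2}{24}\right)\right]|X|^2
+\left[\frac{37}5+\frac{5c}2-4c^2+r\left(\frac25-\frac{5c}6\right)\right]X\cdot t\\
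&+\left[\frac{21}{40}+r\left(-\frac1{60}+\frac c8+\frac{3c^2}{32}\right)\right]y^2
+\left[-\frac{19}5+r\left(\frac c2-\frac2{15}\right)\right]\Lambda y\\
&-\frac{3c}8\,y\,p+\left(4c+\frac{17}{12}\right)|J|^2 .
\end{aligned}}\tag{7.1}
$$

Only the first line survives on shell. It does not depend on $c$, as the general formalism requires, and this tests all four columns of Table I. There are three further checks against published results.

1. For $r=0$ we obtain $\frac{121}{60}|C|^2-\frac{151}{180}\mathcal G+\frac{31}{36}R^2-8\Lambda R+12\Lambda^2$. This is the pure gravity result [16–18,20], allowing for the opposite sign of $\Lambda$ in [18,20].
2. On shell with $r=1$ we obtain $\frac{137}{60}|C|^2-\frac{53}{45}\mathcal G-\frac{13}{36}R^2$, as in Table 1 of [21].
3. On shell, the non-Abelian theory differs from $r$ Maxwell fields only by the flat space Yang-Mills pole, as found in [2].

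To compare with [10], set $r=c=1$, take spacetime flat, and write the terms that involve $F$ as

$$
B=-2\alpha\kappa^2\Lambda F^2+\bar\beta\kappa^2(\partial^\mu F_{\mu\nu})^2-2\kappa^4\left[A_4(F^2)^2+B_4\,{\rm tr}F^4\right].
$$

The coefficients are shown in Table II. Our graviton-photon part $B_\Delta+B_U$ reproduces all four numbers of [10], which were obtained by a different method. The ghost parts differ.

**Table II.** Flat space Einstein-Maxwell coefficients. The values from [10] are those of its arXiv text.

| | $\alpha$ | $\bar\beta$ | $A_4$ | $B_4$ |
|---|---|---|---|---|
| Graviton and photon (both calculations) | $-3/16$ | $73/48$ | $17/1024$ | $-41/256$ |
| Ghosts in [10] | $0$ | $1/6$ | $-1/64$ | $-5/96$ |
| Ghosts, Eq. (5.4) | $0$ | $-1/6$ | $1/192$ | $7/96$ |
| Total in [10] | $-3/16$ | $27/16$ | $1/1024$ | $-163/768$ |
| Total, Eq. (7.1) | $-3/16$ | $65/48$ | $67/3072$ | $-67/768$ |

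The quartic terms can be tested without any loop calculation. At $\Lambda=0$ the on-shell pole is a multiple of $|t|^2$, apart from $\mathcal G$ [1]. Every other term must contain $X$, $y$ or $J$. For constant $F$ in flat space $y=J=0$ and $X=-t$, so the whole pole must be a multiple of $|t|^2$. This requires $B_4=-4A_4$. The last row of Table II satisfies this relation, and the row above it does not.

### B. General DeWitt metric

The renormalization group requires only the $\Lambda$-dependent part of $B$. By covariance and dimensional analysis this has the form

$$
b_\Lambda\Lambda^2+b_R\Lambda R+b_F\Lambda p. \tag{7.2}
$$

For pure gravity the pole is known to depend on $\gamma$ [23]. We now find the three coefficients for any $\gamma\neq0,3$, working directly from (2.1). At the excluded values either the metric or the ghost operator degenerates. Put $\bar\gamma=3-\gamma$.

For general $\gamma$ the first equation of (3.6) gains the term $\frac{\gamma-1}{4\gamma}(|k|^2+\frac12c|a|^2)g$. Therefore $H$ gains

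$$
\frac{1-\gamma}{2\gamma}\,y\left(|k|^2+\tfrac12c|a|^2\right).
$$

The gauge condition becomes $\nabla^\mu k_{\mu\nu}-\frac12\gamma\nabla_\nu\phi=c\,f_{\nu\mu}a^\mu$. The ghost operator does not involve $\Lambda$.

To find $b_\Lambda$ and $b_R$, take a sphere of arbitrary radius with $f=0$. The gauge conditions leave transverse traceless tensors, transverse vectors and one scalar. The first two have the operators

$$
-\Box+\tfrac16R+\frac{y}{2\gamma},\qquad -\Box+\tfrac14R+\frac{cy}{4\gamma}.
$$

For a scalar harmonic with $-\Box\phi=\ell\phi$, the gauge condition gives $|k|^2=\gamma^2\ell\phi^2/(3\ell-R)$ under the integral, and $-\Box k=(\ell-\frac23R)k$. The coefficient of $\phi^2$ in $H$ is then

$$
\left(\ell-\frac R2+\frac y{2\gamma}\right)\frac{\gamma^2\ell}{3\ell-R}-\ell+2\Lambda-\frac{(\gamma-1)^2}2\ell
=-\frac{(\bar\gamma\ell-R)(\bar\gamma\ell-4\Lambda)}{2(3\ell-R)} .
$$

The finitely many exceptional modes do not affect (7.2). Thus $\Lambda$ enters only through three squared masses, $y/2\gamma$, $cy/4\gamma$ and $-4\Lambda/\bar\gamma$.

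A squared mass $m^2$ changes $B$ by $\frac12b_0m^4-b_2m^2$, where $b_0$ and $b_2$ are the first two heat coefficients. From (2.5), after subtracting the longitudinal modes, $(b_0,b_2)$ equals $(5,-\frac53R)$ for the tensor, $(3,-\frac12R)$ for each vector, and $(1,\frac16R)$ for the scalar. Hence

$$
b_\Lambda=\frac{10}{\gamma^2}+\frac8{\bar\gamma^2}+\frac{3rc^2}{2\gamma^2},\qquad
b_R=-\frac5{\gamma^2}-\frac{10}{3\gamma}+\frac2{3\bar\gamma}-r\left(\frac c{2\gamma}+\frac{3c^2}{4\gamma^2}\right). \tag{7.3}
$$

To find $b_F$, take flat space, constant $f$ and $e=0$, and work to order $f^2$. Terms of $H$ that contain $t$, $w$ or $X$ average to zero at this order.

Choose $x^0$ along $q$, denote $\partial_0$ by a prime, and write $h_{ij}=\psi_{ij}+\varrho\,\delta_{ij}$ with $\psi$ traceless. Define $\vartheta$ by $\vartheta'=f_{0i}a_i$. The gauge conditions give

$$
a_0=0,\qquad k'_{0i}=cf_{ij}a_j,\qquad k_{00}=\frac3{\bar\gamma}(\gamma\varrho+c\vartheta),\qquad\phi=\frac2{\bar\gamma}(3\varrho+c\vartheta).
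$$

The quadratic form then reduces to

$$
\begin{aligned}
&\psi\left(q^2+m_\psi^2+\tfrac13p\right)\psi-6\varrho\left(q^2+m_\varrho^2-\frac{2\gamma^2p}{3\bar\gamma^2}\right)\varrho-4f_{0i}\left(\psi_{ij}+\frac{2\gamma}{\bar\gamma}\varrho\,\delta_{ij}\right)a_j'\\
&\qquad+(q^2+m_a^2)\left[|a|^2+\frac{4c}{q^2}\left(|f_{ij}a_j|^2+\frac2{\bar\gamma}(f_{0i}a_i)^2\right)\right],
\end{aligned}
$$

with $m_\psi^2=y/2\gamma$, $m_\varrho^2=y/\bar\gamma$, $m_a^2=cy/4\gamma$ and $y=-4\Lambda$.

The $f^2$ terms in the square bracket give a $\Lambda$-independent contribution to $\ln\det$, since the factor $q^2+m_a^2$ cancels against the propagator. After the average $f_{0i}f_{0i}\to\frac14p$, the remaining $f^2$ terms give

$$
\frac{p\,m_a^2}{3(q^2+m_a^2)}\left[\frac5{q^2+m_\psi^2}-\frac{2\gamma^2/\bar\gamma^2}{q^2+m_\varrho^2}\right].
$$

The logarithmic divergence of this expression yields

$$
b_F=\frac c{3\gamma}\left[5-\frac{2\gamma^2}{(3-\gamma)^2}\right]. \tag{7.4}
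$$

At $\gamma=1$, Eqs. (7.3) and (7.4) agree with (7.1), which is an independent check of its $\Lambda$-dependent terms.

The metric (3.5) is positive definite when $\gamma<0$ and $c>0$. The bracket in (7.4) then exceeds 3, so $b_F<0$. The value found in [9,10] is $b_F=+\frac32$.

### C. Renormalization group

We use the scheme of [10,19,20]. The poles are minimally subtracted without redefining the metric, and background gauge invariance keeps $eA_\mu$ unrenormalized. The coefficients of the action then satisfy $\mu\,dS/d\mu=(16\pi^2)^{-1}\int\!\sqrt g\,B$.

Define $\lambda=\kappa^2\Lambda/16\pi^2$, $x=e^2/16\pi^2$ and $T=\ln(\mu/\mu_0)$. Comparing (7.2) with (3.1) gives the closed system

$$
\frac{d\ln G}{dT}=\tfrac12b_R\lambda,\qquad\frac{d\lambda}{dT}=-b\lambda^2,\qquad\frac{dx}{dT}=\beta_0x^2-b_F\lambda x, \tag{7.5}
$$

where $b=-b_R-\frac14b_\Lambda$ and $\beta_0=-\frac{22}3C_A$.

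Massless charged fermions may be included through their usual determinant, as in [11]. That determinant does not involve $\Lambda$, so it changes only $\beta_0$ in (7.5). For QED, $\beta_0>0$.

For $b\neq0$ and $b\neq b_F$, put $\zeta=1+b\lambda_0T$ and $\nu=b_F/b$. The solution is

$$
\lambda=\frac{\lambda_0}\zeta,\qquad G=G_0\,\zeta^{\,b_R/2b},\qquad
\frac1x=\zeta^{\nu}\left[\frac1{x_0}-\frac{\beta_0}{\lambda_0}\,\frac{\zeta^{1-\nu}-1}{b-b_F}\right]. \tag{7.6}
$$

Now take $\gamma=1$, with any $c>0$ and $r\ge1$. Then

$$
b=5+r\left(\tfrac12c+\tfrac38c^2\right),\qquad b_F=\tfrac32c,\qquad b-b_F\ge5-c+\tfrac38c^2\ge\tfrac{13}3 . \tag{7.7}
$$

Since $b>0$, a fixed point must have $\lambda=0$, and then $x=0$ whenever $\beta_0\ne0$. The value $x=b_F\lambda/\beta_0$ proposed in [10] is a fixed point only if $\lambda$ is held constant. In fact $\lambda$ runs at the same order.

The flow does not remove the Landau pole either. For $\beta_0>0$ and $\lambda_0>0$, Eq. (7.7) gives $\nu<1$. The bracket in (7.6) therefore vanishes at a finite $T$, however small $x_0$ is. For $\lambda_0<0$ the gravitational term increases $x$, and the flow again diverges at finite $T$.

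For Einstein-Maxwell theory with Vilkovisky's metric and no charged matter, the solution is

$$
e^2\propto\zeta^{-12/47},\qquad G\propto\zeta^{-37/47},\qquad\Lambda\propto\zeta^{-10/47},\qquad\zeta=1+\tfrac{47}8\lambda_0T. \tag{7.8}
$$

With $\Lambda>0$ the charge falls as a fractional power of $\ln\mu$. Holding $\lambda$ fixed would give a power of $\mu$ instead.

The statement about the Landau pole does rely on $\gamma=1$. For example, $\gamma=2$ and $r=c=1$ give $b=-\frac1{32}$ and $b_F=-\frac12$, so $\nu=16$. For $\Lambda<0$ a sufficiently small charge then flows to zero.

## VIII. Discussion and conclusions

Equation (7.1) gives the whole one-loop Vilkovisky-DeWitt pole of Einstein-Yang-Mills theory. It extends the flat space Abelian calculation of [10] to all backgrounds and compact gauge groups, and it corrects the Lee-Wick and quartic coefficients given there. With Vilkovisky's metric, the resulting one-loop flow has no interacting fixed point and QED is not made asymptotically free.

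The general background also shows where the running found in [9,10] comes from. The $\Lambda F^2$ pole is one part of the term

$$
-\frac{3c}{32}\,\kappa^2(R-4\Lambda)F^2 ,
$$

and the other part cannot be seen in flat space. The whole term is removed by a redefinition $\delta g_{\mu\nu}\propto\kappa^4F^2g_{\mu\nu}$. This reconciles [9,10] with the absence of such a term on shell [21]. Equation (7.4) shows further that its coefficient can take either sign, depending on the field space metric. The running in (7.5) is thus independent of the gauge condition but is not an observable, in line with the arguments of [15].

Our results are limited to one loop. For $\gamma\ne1$ we have found only the $\Lambda$-dependent terms, which are the ones that enter (7.5). The remaining terms for $\gamma\neq1$ involve a nonminimal ghost operator and have not been calculated here.

## Appendix: Evaluation of traces

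Let $O$ be the operator on $(k,\phi)$ with quadratic form

$$
\mathcal W[k]+P\cdot k^2+\alpha|k|^2+2\phi\,Q\cdot k+\alpha'\phi^2,
$$

where $\mathcal W$ has the symmetries of a Weyl tensor and $P$ and $Q$ are symmetric and traceless. The field $\phi$ has negative norm, and different irreducible tensors give no cross terms. Therefore

$$
{\rm tr}\,O^2=\tfrac34|\mathcal W|^2+|P|^2+9\alpha^2-2|Q|^2+\alpha'^2. \tag{A1}
$$

The Bianchi identity gives $D_\mu f_{\nu\lambda}D^\nu f^{\mu\lambda}=\frac12|Df|^2$. Integrating by parts and commuting the derivatives,

$$
|Df|^2=2|J|^2+C\cdot w-\tfrac13Rp+2\mathcal F\cdot s. \tag{A2}
$$

The quartic invariants are related by

$$
t^{ab}\cdot t^{ab}=|t|^2+\tfrac14(p^2-p_2)-|s|^2,\qquad|w|^2=\tfrac23p_2-\tfrac43\left(|t|^2+|s|^2\right). \tag{A3}
$$

The first relation follows from $|\Phi|^2=|t|^2+\frac14p^2$. For the second, let $P_\pm^{ab}=f^a_\pm\cdot f^b_\pm$ be formed from the self-dual and anti-self-dual parts of $f$. Then $|t|^2={\rm tr}\,P_+P_-$ and $p_2={\rm tr}(P_++P_-)^2$, while

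$$
|s|^2=\tfrac14\sum_\pm\left[({\rm tr}P_\pm)^2-{\rm tr}P_\pm^2\right],\qquad
|w|^2=\sum_\pm\left[{\rm tr}P_\pm^2-\tfrac13({\rm tr}P_\pm)^2\right].
$$

We turn to $\Omega_{\rho\sigma}=\Omega^0_{\rho\sigma}+2D_{[\rho}\omega_{\sigma]}+[\omega_\rho,\omega_\sigma]$, where $\Omega^0$ is the curvature of $D$. Odd powers of $\omega$ have no trace. The cross term between $\Omega^0$ and $[\omega,\omega]$ can be written as a commutator of derivatives acting on $\omega$. After integration by parts, the quadratic part of ${\rm tr}\,\Omega^2$ is

$$
{\rm tr}\left[2D_\rho\omega_\sigma D^\rho\omega^\sigma-4D_\sigma\omega_\rho D^\rho\omega^\sigma+2(D\cdot\omega)^2-2R^{\rho\sigma}\omega_\rho\omega_\sigma\right].
$$

Since $\omega$ is linear in $f$, we may write

$$
-{\rm tr}\,\omega_\rho[f]\,\omega_\sigma[f']=\alpha_1g_{\rho\sigma}f\cdot f'+\alpha_2f_{\rho\mu}f'_\sigma{}^\mu+\alpha_3f_{\sigma\mu}f'_\rho{}^\mu .
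$$

The quadratic part then becomes

$$
-(6\alpha_1+3\alpha_3)|Df|^2+(4\alpha_3-2\alpha_2)|J|^2+2(\alpha_2+\alpha_3)\hat R\cdot t+\left(2\alpha_1+\tfrac12\alpha_2+\tfrac12\alpha_3\right)Rp. \tag{A4}
$$

For the ghosts, $(\alpha_1,\alpha_2,\alpha_3)=(0,c,0)$. For $\Delta$, write $f=f^a$, $f'=f^b$ and $\Phi=\Phi^{ab}$. Equation (4.3) gives

$$
\begin{aligned}
2(\theta_\rho\theta_\sigma^\dagger)^{ab}_{\lambda\tau}={}&d^2g_{\rho\sigma}\Phi_{\lambda\tau}+\Phi_{\rho\sigma}g_{\lambda\tau}+d\left(g_{\rho\tau}\Phi_{\lambda\sigma}+g_{\sigma\lambda}\Phi_{\rho\tau}\right)-d\,\Sigma_{\rho\sigma\lambda\tau}\\
&+d^2f_{\sigma\lambda}f'_{\rho\tau}+f_{\rho\tau}f'_{\sigma\lambda}-(d^2+1)f_{\rho\lambda}f'_{\sigma\tau},
\end{aligned}\tag{A5}
$$

where $\Sigma_{\rho\sigma\lambda\tau}=f_{\lambda\tau}f'_{\rho\sigma}+f_{\rho\sigma}f'_{\lambda\tau}$. Contracting $\rho$ with $\sigma$ gives (4.6). Contracting $\lambda$ with $\tau$ gives

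$$
(\alpha_1,\alpha_2,\alpha_3)=(d^2,\ 4+2d-d^2,\ d^2). \tag{A6}
$$

For the quartic part, multiplication of the blocks in (2.6) gives

$$
{\rm tr}\,[\omega_\rho,\omega_\sigma][\omega^\rho,\omega^\sigma]=2\,{\rm tr}(\theta^\dagger\theta)^2-2\,{\rm tr}(\theta\theta^\dagger)^2-2\left|2\theta_{[\rho}\theta^\dagger_{\sigma]}\right|^2. \tag{A7}
$$

To evaluate the last term for $\Delta$, antisymmetrize $f_{\rho\lambda}f'_{\sigma\tau}$ and $g_{\rho\tau}\Phi_{\lambda\sigma}+g_{\sigma\lambda}\Phi_{\rho\tau}$ on $\rho\sigma$, and call the results $\Psi$ and $Y$. Let the subscripts $+$ and $-$ denote their parts symmetric and antisymmetric in $\lambda\tau$. From (A5),

$$
2\theta_{[\rho}\theta^\dagger_{\sigma]}=\left[sg-2d^2\Psi_++dY_+\right]+\left[-d\,\Sigma-2(d^2+1)\Psi_-+dY_-\right],
$$

where $sg$ means $s_{\rho\sigma}g_{\lambda\tau}$. The two brackets are orthogonal.

Put $\Theta=|t|^2+\frac14p^2$. The contractions in the first bracket are

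$$
|sg|^2=|Y_+|^2=2\,sg\cdot Y_+=4|s|^2,\qquad sg\cdot\Psi_+=-\Psi_+\cdot Y_+=|s|^2,\qquad|\Psi_+|^2=\tfrac14(p^2-p_2).
$$

Those in the second bracket are

$$
|\Sigma|^2=2(p^2+p_2),\qquad|\Psi_-|^2=\tfrac14(p^2+p_2-2\Theta),\qquad|Y_-|^2=2(\Theta-|s|^2)+p_2,
$$

$$
\Sigma\cdot\Psi_-=2\Theta,\qquad\Sigma\cdot Y_-=4\,\Psi_-\cdot Y_-=-4(\Theta-|s|^2).
$$

Expanding the square with these values gives $T_5$ in Table I.

## References

[1] S. Deser and P. van Nieuwenhuizen, Phys. Rev. D **10**, 401 (1974).

[2] S. Deser, H.-S. Tsao and P. van Nieuwenhuizen, Phys. Rev. D **10**, 3337 (1974).

[3] J. F. Donoghue, Phys. Rev. D **50**, 3874 (1994).

[4] S. P. Robinson and F. Wilczek, Phys. Rev. Lett. **96**, 231601 (2006).

[5] A. R. Pietrykowski, Phys. Rev. Lett. **98**, 061801 (2007).

[6] D. Ebert, J. Plefka and A. Rodigast, arXiv:0710.1002.

[7] G. A. Vilkovisky, Nucl. Phys. B **234**, 125 (1984).

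[8] B. S. DeWitt, in *Quantum Field Theory and Quantum Statistics*, Vol. 1 (Adam Hilger, Bristol, 1987).

[9] D. J. Toms, Phys. Rev. Lett. **101**, 131301 (2008), arXiv:0809.3897.

[10] D. J. Toms, *Quantum gravity, gauge coupling constants, and the cosmological constant*, arXiv:0908.3100.

[11] D. J. Toms, Nature **468**, 56 (2010), arXiv:1010.0793.

[12] H.-J. He, X.-F. Wang and Z.-Z. Xianyu, arXiv:1008.1839.

[13] Y. Tang and Y.-L. Wu, arXiv:1012.0626 and arXiv:1109.4001.

[14] N. K. Nielsen, arXiv:1109.2699.

[15] M. M. Anber, J. F. Donoghue and M. El-Houssieny, Phys. Rev. D **83**, 124003 (2011); J. Ellis and N. E. Mavromatos, Phys. Lett. B **711**, 139 (2012).

[16] A. O. Barvinsky and G. A. Vilkovisky, Phys. Rep. **119**, 1 (1985).

[17] E. S. Fradkin and A. A. Tseytlin, Nucl. Phys. B **234**, 509 (1984).

[18] B. L. Giacchini, T. de Paula Netto and I. L. Shapiro, arXiv:2006.04217.

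[19] T. R. Taylor and G. Veneziano, Nucl. Phys. B **345**, 210 (1990).

[20] B. L. Giacchini, T. de Paula Netto and I. L. Shapiro, arXiv:2009.04122.

[21] M. David, V. Godet, Z. Liu and L. A. Pando Zayas, arXiv:2112.09444.

[22] D. V. Vassilevich, Phys. Rep. **388**, 279 (2003).

[23] S. R. Huggins, G. Kunstatter, H. P. Leivo and D. J. Toms, Nucl. Phys. B **301**, 627 (1988); A. O. Barvinsky, A. Yu. Kamenshchik and I. P. Karmazin, Phys. Rev. D **48**, 3677 (1993).
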